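\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\def\BZ{{\mathbb Z}}
\def\BQ{{\mathbb Q}}
\def\BC{{\mathbb C}}
\def\BF{{\mathbb F}}
\def\CC{{\mathcal C}}
\def\CE{{\mathcal E}}
\def\CG{{\mathcal G}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Hopf Algebras of Dimension $2n$, $n$ Odd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $H$ be a Hopf algebra of dimension $2n$, with $n$ odd, over an algebraically closed field $k$ of characteristic 0. We show that the canonical element of $H\otimes H^*$ acts in the regular representation with a determinant of even order. From this we deduce that $H$ or $H^*$ has a central group-like element of order 2. Thus every such Hopf algebra, semisimple or not, is an extension formed from $k[\BZ_2]$ and a Hopf algebra of odd dimension.
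\end{abstract}
\maketitle

\section{Introduction}
Hopf algebras over an algebraically closed field $k$ of characteristic 0 have mostly been classified one type of dimension at a time (cf. \cite{And}, \cite{BG}). For primes $p$ and $q$, the dimensions $p$ and $p^2$ were settled in \cite{Zhu} and \cite{Ng02}. Very recently, Zhen, Liu and Yu settled the dimension $pq$ \cite{ZLY}, and Ng and Wang the non-semisimple case of dimension 24 \cite{NW}. Little is known when the dimension has many prime factors. One obstacle is the lack of Sylow theory: there is no general way to produce a Hopf subalgebra, let alone a normal one.

The simplest theorem of this kind for groups says that a group of order $2n$, with $n$ odd, has a subgroup of index 2. For Hopf algebras, only special values of $n$ have been treated. Masuoka classified the semisimple Hopf algebras of dimension $2p$ \cite{Ma}, and Ng showed that there are no others \cite{Ng05}. Hilgemann and Ng did the dimension $2p^2$ \cite{HN}, and Fukuda did the dimension 30 \cite{Fu}. In the semisimple case there are also structure theorems for dimensions below 60 \cite{Na}, and for the dimensions $2pq$ and $2p^a$ \cite{ENO}. For arbitrary odd $n$, Ng proved in \cite{Ng05} that a non-semisimple Hopf algebra of dimension $2n$ and its dual cannot both be unimodular.

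In this paper we prove the analogue of the group-theoretic statement for every odd $n$. Our main result, Theorem \ref{main}, says that if $\dim H=2n$, then $H$ or $H^*$ has a central group-like element of order 2. Equivalently, there is an exact sequence
$$
k\to k[\BZ_2]\to H\to H'\to k\qquad\mbox{or}\qquad k\to H'\to H\to k[\BZ_2]\to k
$$
with $\dim H'=n$. We assume neither semisimplicity nor the existence of any group-like element. As far as we know, the result is new for semisimple Hopf algebras as well. It reduces the question whether Hopf algebras of square-free dimension are semisimple \cite[Question 6.5]{And} to odd dimensions. It also shows that semisimple Hopf algebras of dimension $2p^aq^b$ have solvable representation categories. The hypothesis on $n$ is needed, since there are simple Hopf algebras of dimension 36 \cite{GN}.

The starting point is the parity argument of \cite{Ng05}, in which an integral gives an alternating form on an eigenspace of $S^2$. In Section \ref{s2} we recast it as the identity $\det(S^2)=1$, and obtain a substitute for the sign of the regular representation of a group. In Section \ref{s3} we apply the cyclotomic divisibility argument of \cite{Ng05} to rotations of tensor powers, and prove an integrality property of the ribbon twist. In Section \ref{s4} these results reduce the theorem to the equation $\sum_{j=0}^3 1/a_j=2$ in odd integers.

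\section{Notation and Preliminaries}\label{s1}
All Hopf algebras and modules are finite-dimensional. A Hopf algebra is defined over a finitely generated field, and group-like elements are unaffected by extensions of algebraically closed fields. We therefore take $k=\BC$. If $T$ has finite order and $\ell$ is a prime, $T_\ell$ denotes the $\ell$-part of $T$.

Let $H$ be a Hopf algebra with antipode $S$, and write $h\leftharpoonup f=\sum f(h_{(1)})h_{(2)}$ and $f\rightharpoonup h=\sum h_{(1)}f(h_{(2)})$. By the Nichols--Zoeller theorem \cite{NZ}, a right coideal of $H$ which is stable under right multiplication by a Hopf subalgebra is free over it. Let $\Lambda\in H$ be a non-zero left integral, $\lambda\in H^*$ a non-zero right integral, and $g\in G(H)$, $\alpha\in G(H^*)$ the distinguished group-like elements.

\begin{proposition}[\cite{Ra76}, \cite{Ra94}]\label{rad}
The map $S^2$ multiplies $\Lambda$ by a power of $\alpha(g)$. For $h,h'\in H$,
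$$
S^4(h)=g(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})g^{-1},\qquad
\lambda(hh')=\lambda(S^2(h'\leftharpoonup\alpha)h).
$$
\end{proposition}

The Drinfeld double $D(H)=H^*\otimes H$ contains $H^{*\rm cop}$ and $H$ as Hopf subalgebras, with $hf=\sum f(S^{-1}(h_{(3)})\,?\,h_{(1)})h_{(2)}$. If $\{h_i\}$ and $\{h^i\}$ are dual bases, its $R$-matrix and Drinfeld element are given by
$$
R=\sum h_i\otimes h^i,\qquad u=\sum S(h^i)h_i,\qquad u^{-1}=\sum h^iS^2(h_i).
$$
We recall some facts from \cite{Dr} and \cite{KR}. Conjugation by $u$ is $S^2$, and $\Delta(u)=(R_{21}R)^{-1}(u\otimes u)$. We have $G(D(H))=G(H^*)\times G(H)$. The element $uS(u)^{-1}$ lies in $\langle\alpha\rangle\times\langle g\rangle$ and implements $S^4$. If a group-like element $K$ implements $S^2$ and $K^2=uS(u)^{-1}$, then $D(H)$ is a factorizable ribbon Hopf algebra with pivot $K$ and twist $\theta=Ku^{-1}$.

For a Hopf algebra $A$, let $G_0(A)$ be the Grothendieck ring. We use the same letter for a module, its class and its character. Thus $\CG(A)=G_0(A)\otimes\BC$ is a subalgebra of the algebra $\CC(A)\subseteq A^*$ of trace functions. We put $X^*=X\circ S$. Rationality, integrality and complex conjugation in $\CG(A)$ refer to the basis of simple modules. In the ribbon case, $\theta_V$ is the scalar by which $\theta$ acts on a simple module $V$.

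\begin{theorem}\label{fact}
Let $A$ be a factorizable ribbon Hopf algebra.
\begin{enumerate}
\item The map $\Phi(X)=(\id\otimes X)((1\otimes K)R_{21}R)$ is an algebra isomorphism from $\CC(A)$ onto the center of $A$, and $\Phi(X^*)=S\Phi(X)$ {\rm\cite{Dr}}.
\item The eigenvalues of $\theta$ are roots of unity {\rm\cite{Et}}.
\item The action of $G_0(A)$ on the span of the characters of projective modules is diagonalizable {\rm\cite{CW}, \cite{GR}}.
\end{enumerate}
\end{theorem}

Let $K_0(A)$ be the Grothendieck group of projective modules, and $P(V)$ the projective cover of $V$. Put $\tau(P)=\dim\Hom_A(P,k)$. Since $\tau(P\otimes X)=\dim\Hom_A(P,X^*)$, the pairing $\tau(PX)$ between $K_0(A)$ and $G_0(A)$ is perfect. Also $\tau(A\otimes X)=\dim X$. A \emph{point} of a ring is a homomorphism to $\BC$. The \emph{codegree} of a point $\phi$ of $G_0(A)$ is
$$
c_\phi=\sum_{V\ \rm simple}\phi(V)\,\phi(P(V^*)).
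$$
In particular $c_{\dim}=\dim A$. We close this section with two lemmas.

\begin{lemma}\label{codeg}
Let $A$ be quasitriangular.
\begin{enumerate}
\item Let $e\in G_0(A)\otimes\BZ_{(2)}$ be an idempotent in the image of $K_0(A)\otimes\BZ_{(2)}$. Then $eK_0(A)\otimes\BZ_{(2)}$ maps isomorphically onto $\Gamma=eG_0(A)\otimes\BZ_{(2)}$, so that $\tau(XY)$ is a perfect form on $\Gamma$. If $\Gamma\otimes\BC$ is semisimple, the idempotent $e_\phi$ of a point $\phi$ of $\Gamma$ satisfies $\tau(e_\phi)=1/c_\phi$.
\item We have $|c_\phi|\le\dim A$. If equality holds, then $\phi(V)=\Tr(a|_V)$ for a central group-like element $a\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map is a surjection between lattices which are dual to each other, so it is bijective. The element $E=\sum\phi(V)P(V^*)$ satisfies $\tau(EY)=\phi(Y)$ for all $Y$. Hence $\tau(e_\phi)E=e_\phi$, and we apply $\phi$.

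(2) The inequality follows from the Frobenius--Perron bound $|\phi(X)|\le\dim X$. In the case of equality, $\phi(V)=\zeta_V\dim V$ with $|\zeta_V|=1$ for each simple $V$, and $|\phi(P(V))|=\dim P(V)$. So $\zeta$ is constant on blocks, and it equals $\zeta_V\zeta_{V'}$ on the composition factors of $V\otimes V'$. The central element which acts on each block by $\zeta$ is therefore group-like.
\end{proof}

By a \emph{derivation} we mean an additive map $\partial:G_0(A)\to\BF_2$ with $\partial(XY)=\dim X\,\partial(Y)+\dim Y\,\partial(X)$.

\begin{lemma}\label{der}
If $\partial_0$ is a derivation with $\partial_0(A)=1$, then $\partial=\partial(A)\partial_0$ for every derivation $\partial$.
\end{lemma}
\begin{proof}
Write $\partial(Y)=\tau(QY)$ with $Q\in K_0(A)\otimes\BF_2$. Then $\dim Q=\partial(A)$ and $QX=(\dim X)Q+\partial(X)A$. Applying $\partial_0$ to the last equation gives $\dim Q\,\partial_0(X)=\partial(X)$.
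\end{proof}

\section{Determinants in dimension $2n$}\label{s2}
In this section $\dim H=2n$ with $n$ odd, and $D=D(H)$. We compute the 2-parts of the determinants of $S^2$, $R$ and $u$. Determinants of $R$ and $u$ were used in \cite{EG} to bound the exponent. The first step is the parity argument of \cite{Ng05}, without the hypothesis of unimodularity.

\begin{proposition}\label{p1}
We have $\det(S^2)=1$, and the orders of $g$ and $\alpha$ divide $n$.
\end{proposition}
\begin{proof}
By Proposition \ref{rad}, the Gram matrix of the non-degenerate form $\lambda(hh')$ differs from its transpose by the map $h\mapsto S^2(h\leftharpoonup\alpha)$. So this map has determinant 1. By freeness, $h\mapsto h\leftharpoonup\alpha$ permutes a basis in $2n/o(\alpha)$ cycles of length $o(\alpha)$. Hence $\det(S^2)$ is $1$ if $o(\alpha)$ is odd, and $-1$ otherwise. By duality the same holds for $g$.

Suppose that both orders are even, and let $a\in\langle g\rangle$, $\eta\in\langle\alpha\rangle$ be the involutions. The right coideal $H_0=\{h\mid h\leftharpoonup\eta=h\}$ has odd dimension $n$, so it is not stable under right multiplication by $a$. Thus $\alpha(a)=\eta(a)=-1$ and $H=H_0\oplus H_0a$. Conjugation by $a$ is an involution of $H_0$, so its trace on $H$ is twice an odd number. On the other hand $\lambda(aha)=\alpha(a)\lambda(h)=-\lambda(h)$. Therefore the form $\lambda(hh')$ pairs the two eigenspaces of this involution with each other, and the trace is 0. This is a contradiction.
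\end{proof}

For an $H$-module $X$ and an $H^*$-module $Y$, put $\langle X,Y\rangle=\det(R|_{X\otimes Y})$. This is multiplicative on exact sequences. Since $(\Delta\otimes\id)R=R_{13}R_{23}$,
$$
\langle X\otimes X',Y\rangle=\langle X,Y\rangle^{\dim X'}\langle X',Y\rangle^{\dim X},
$$
and similarly in $Y$. As $X\otimes H$ is free of rank $\dim X$, we get $\langle X,Y\rangle^{2n}=1$. Write
$$
\langle X,Y\rangle^n=(-1)^{\delta(X,Y)}.
$$
Then $\delta$ is a derivation in each variable.

\begin{proposition}\label{p2}
We have $\delta(H,H^*)=1$ and $\delta(X,Y)=\delta(X,H^*)\,\delta(H,Y)$.
\end{proposition}
\begin{proof}
The $H^*$-module $(H,\rightharpoonup)$ is free of rank one. On $H\otimes H$ consider the cyclic operator of Connes and Moscovici \cite{CM},
$$
\varrho(x\otimes y)=R\,(y\otimes S^{-1}x)=\sum S^{-1}(x_{(1)})y\otimes S^{-1}(x_{(2)}).
$$
The antipode axiom gives
$$
\varrho^2(x\otimes y)=\sum S^{-1}(y_{(1)})\otimes S^{-1}(y_{(2)})S^{-2}(x),\qquad \varrho^3=S^{-2}\otimes S^{-2}.
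$$
The flip of $H\otimes H$ has determinant $(-1)^{n(2n-1)}=-1$, and $\det S=\pm1$ by Proposition \ref{p1}. Hence $\det\varrho=-\langle H,H^*\rangle$ and $(\det\varrho)^3=1$. This proves the first assertion. The second follows from Lemma \ref{der}.
\end{proof}

Put $L_1=D\otimes_Hk$ and $L_2=D\otimes_{H^*}k$. Then $L_1$ is free of rank one over $H^*$, and $L_2$ is free of rank one over $H$. For every $D$-module $V$ we have $V\otimes L_1\cong D\otimes_HV$, and similarly for $L_2$. In particular $L_2\otimes L_1\cong D$. As an $H$-module, $L_1$ is the restriction along $\Delta$ of an $H\otimes H$-module which is free of rank one over each factor. Therefore
\begin{equation}\label{eL}
\langle L_1,Y\rangle=\langle H,Y\rangle^2,\qquad \delta(L_1,Y)=0.
\end{equation}

\begin{corollary}\label{c1}
There is an additive map $\nu:G_0(D)\to\BF_2$ with $\det(u|_V)^{n^2}=(-1)^{\nu(V)}$. It satisfies $\nu(D)=1$ and
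\begin{equation}\label{enu}
\nu(VV')=\dim V'\,\nu(V)+\dim V\,\nu(V')+\delta(V,V')+\delta(V',V).
\end{equation}
Some projective $D$-module has odd dimension.
\end{corollary}
\begin{proof}
The formula for $\Delta(u)$ gives
$$
\det(u|_{V\otimes V'})=\det(u|_V)^{\dim V'}\det(u|_{V'})^{\dim V}\langle V,V'\rangle^{-1}\langle V',V\rangle^{-1}.
$$
On $D\otimes_HX=H^*\otimes X$ we have $u(f\otimes x)=\sum S(h^iS(f))\otimes h_ix$. Since $\det(S^2)=1$, this operator has determinant $\langle X,H^*\rangle$. Taking $V'=L_1$ and using \eqref{eL}, we find
$$
\det(u|_V)^{2n}=\langle V,H^*\rangle^2\langle H,V\rangle^2.
$$
So $\nu$ is well defined, \eqref{enu} holds, and $\nu(D)=\delta(H,H^*)=1$. The last assertion follows because $D=\sum_V\dim P(V)\,V$ in $G_0(D)$.
\end{proof}

\section{Integrality of the twist}\label{s3}
In this section $A$ is any factorizable ribbon Hopf algebra, $\CC=\CC(A)$ and $\CG=\CG(A)$. Let $\CE$ be the span of the idempotents of $\CC$. Put $\vartheta=\Phi^{-1}(\theta)$, and let $\Theta\in\CE$ be its semisimple part. Then $\Theta$ has finite order and $\vartheta^*=\vartheta$. We show that $\Theta_2$ lies in $\CG$ and is integral at all odd primes.

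\begin{lemma}\label{idem}
We have $\CE\subseteq\CG$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ consist of the trace functions which vanish on all idempotents of $A$. Then $\CC=\CG\oplus\mathcal N$. If $e\in A$ is idempotent, $\Delta(e)$ is a sum of conjugates of idempotents $e'\otimes e''$. So $\mathcal N$ is an ideal. The regular character $x\in A$ of $A^*$ satisfies $x^2=(\dim A)x$, so every $\xi\in\mathcal N$ has trace $\xi(x)=0$ on $A^*$. Hence $\mathcal N$ is nil. Since $\CC$ is commutative, an idempotent equals its component in $\CG$.
\end{proof}

We use the modular group action of Lyubashenko and Majid \cite{LM} in the following form. Take a Hopf link, cut open one component (the axis), and color the other (the core) by $Y\in\CC$. Let $m,l$ be coprime integers. On a torus separating the two components, draw the curve which goes $m$ times around the axis and $l$ times around the core. Frame it by the torus and color it by $X\in\CC$. The universal invariant of this tangle \cite{He} is central in $A$, and we write it as $\Phi(C_X^{(m,l)}Y)$.

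The operator $C_X^{(m,l)}$ is linear in $X$, and $C_X^{(-m,-l)}=C_{X^*}^{(m,l)}$. The operator $M_X=C_X^{(1,0)}$ is multiplication by $X$, and $B_X=C_X^{(0,1)}$ sends $Y$ to $Y(\Phi(X)\,\cdot\,)$.

If $m>0$, the curve and the core form the closure of a braid $\rho^l$ on $m+1$ strands. Here $\rho$ is $\sigma_1\cdots\sigma_{m-1}\sigma_m^2$ with one twist on the $m$th strand. For a module $X$ and a simple module $V$, the operator $\rho$ on $X^{\otimes m}\otimes V$ satisfies $\rho^m=\theta_V^{-1}\theta$, and
\begin{equation}\label{erho}
C_X^{(m,l)}V=\sum_{V'\ \rm simple}\Tr\big(\rho^l\mid\Hom_A(P(V'),X^{\otimes m}\otimes V)\big)\,V'.
\end{equation}

A full twist of the strands encircled by the axis changes $(m,l)$ to $(m,l+m)$ and adds a twist to the core. Replacing $Y$ by $\vartheta Y$ inserts a full twist in the strands encircled by the core. This changes $(m,l)$ to $(m+l,l)$ and adds a twist to the axis. Therefore
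\begin{equation}\label{eSL}
B_\vartheta C_X^{(m,l)}B_\vartheta^{-1}=C_X^{(m,l+m)},\qquad
M_\vartheta^{-1}C_X^{(m,l)}M_\vartheta=C_X^{(m+l,l)}.
\end{equation}
Consequently, conjugation by $B_\vartheta M_\vartheta B_\vartheta$ changes $(m,l)$ to $(-l,m)$. Put $T=B_\Theta$ and $U=M_\Theta$, so that $TV=\theta_VV$ for simple $V$.

\begin{lemma}\label{unip}
For $X\in\CE$, the relations \eqref{eSL} hold with $T$ and $U$ in place of $B_\vartheta$ and $M_\vartheta$.
\end{lemma}
\begin{proof}
Write $y_{\rm u}$ for the unipotent part of $y$. If $\xi$ is a trace function on a finite-dimensional algebra $E$, then $y\mapsto\xi(\log y_{\rm u})$ is a homomorphism $E^\times\to\BC$. Indeed, after subtracting a combination of characters we may assume that $\xi$ vanishes on a Wedderburn complement of the radical. It is then the differential of a homomorphism of algebraic groups $E^\times\to\BC$, which must be given by this formula.

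Let $E$ be the centralizer of $\Delta^{(2)}(A)$ in $A^{\otimes3}$, and let $\xi=(X\otimes Y\otimes Z)(\Delta^{(2)}(a)\,\cdot\,)$ with $X,Y,Z\in\CC$ and $a\in A$. In $E$ we have the lantern relation $\theta_{123}\theta_1\theta_2\theta_3=\theta_{12}\theta_{13}\theta_{23}$, in which $\theta_{13}$ is defined by conjugation with a braiding. It follows that $L=\log(B_\vartheta)_{\rm u}$ satisfies
\begin{multline*}
L(XYZ)+L(X)YZ+L(Y)XZ+L(Z)XY\\=L(XY)Z+L(XZ)Y+L(YZ)X.
\end{multline*}
Let $X=Y=e$ be idempotent and $Z\in e\CC$. Multiplying by $1-e$ gives $(1-e)L(Z)=0$.

Thus $(B_\vartheta)_{\rm u}$ centralizes the algebra generated by all $M_X$ and $B_X$ with $X\in\CE$. Conjugating by $B_\vartheta M_\vartheta B_\vartheta$, we see that $(M_\vartheta)_{\rm u}$ does too. By \eqref{eSL} and the Euclidean algorithm, this algebra contains every $C_X^{(m,l)}$ with $X\in\CE$. The lemma follows.
\end{proof}

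From now on all operators are restricted to $\CG$. Put $\Sigma=TUT$. For $X\in\CE$, conjugation by $\Sigma$ sends $M_X$ to $B_X$ and $B_X$ to $M_{X^*}$. In particular it interchanges $T$ and $U$.

Let $F\subset\BC$ be a finitely generated field over which the ribbon Hopf algebra $A$ is defined and split. Fix a multiple $N$ of the order of $T$ such that every cyclotomic number in $F$ lies in $\BQ(\zeta_N)$. For semisimple $X$, the eigenvalues of $\rho$ in \eqref{erho} are $mN$th roots of unity, so its characteristic polynomial has coefficients in $\BQ(\zeta_N)$. The next proof follows the Galois argument used in the semisimple case in \cite{SZ} and \cite{NS}.

\begin{lemma}\label{cong}
If $p\ne\ell$ are primes, then $T_pU_\ell=U_\ell T_p$. Moreover $T_pU_pT_p=U_pT_pU_p$ and $\overline{\Theta}^{\,*}=\Theta^{-1}$.
\end{lemma}
\begin{proof}
Let $X\in\CE$ and $m\neq0$, and let $l\equiv l'\pmod N$ both be prime to $m$. There is a unit $j$ modulo $mN$ with $j\equiv1\pmod N$ and $jl\equiv l'\pmod{mN}$. The corresponding Galois automorphism fixes the traces in \eqref{erho}, so $C_X^{(m,l)}=C_X^{(m,l')}$. Conjugation by $\Sigma$ gives the same statement for the first index.

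Suppose that $(m,l)\equiv(m',l')\pmod N$ are coprime pairs. We may assume $mm'\ne0$, and we can choose a non-zero $l''\equiv l\pmod N$ prime to $mm'$. Passing through $(m,l'')$ and $(m',l'')$, we see that $C_X^{(m,l)}$ depends only on $(m,l)$ modulo $N$.

Now $T_p$ and $U_\ell$ act on different primary components of $(\BZ/N)^2$. So their commutator commutes with all the $C_X^{(m,l)}$, and in particular with $T$ and $U$. Its order then divides both $o(T_p)$ and $o(U_\ell)$, and it is trivial. The braid relation follows from this and $(UT)U_p(UT)^{-1}=T_p$. Finally, complex conjugation of $T=C_\Theta^{(N,1)}$ gives $T^{-1}=C_{\overline\Theta}^{(N,-1)}=C_{\overline\Theta}^{(0,-1)}$, which is the last assertion.
\end{proof}

The following criterion is modelled on Osima's description of the blocks of a finite group \cite{Os}. The congruence in the second half of its proof is of the kind used for Cauchy's theorem in \cite{KSZ}.

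\begin{proposition}\label{block}
Let $\fl$ be a prime of the ring of algebraic integers above $\ell$. An idempotent $e\in\CG$ is integral at $\fl$ if and only if $M_e$ commutes with $T_\ell$.
\end{proposition}
\begin{proof}
Let $X$ be a semisimple module and $m=\ell^j$. Suppose that $\ell$ divides the order of $\theta_{V'}/\theta_V$. Every eigenvalue of $\rho$ on $\Hom_A(P(V'),X^{\otimes m}\otimes V)$ then has order divisible by $m$. So its degree over $\BQ(\zeta_N)$ is divisible by $m/\gcd(m,N)$. Hence the multiplicity of $V'$ in $X^mV$ is divisible by this number.

Work in the $\fl$-adic completion of a large number field. The powers $X^{\ell^{j!}}$ converge to $\sum_f\omega_f(X)f$. Here $f$ runs over the primitive integral idempotents, and $\omega_f(X)$ is the Teichm\"uller lift of the residue of $X$ at $f$. By the first paragraph, multiplication by this limit commutes with $T_\ell$. The $\omega_f$ are distinct multiplicative functions on the monoid of classes of modules, so they are linearly independent. Hence every $M_f$ commutes with $T_\ell$.

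Conversely, suppose that $M_e$ commutes with $T_\ell$, so that $B_e$ commutes with $U_\ell$. Choose a power $m>1$ of $\ell$ which is congruent to 1 modulo the $\ell'$-part of $N$, and such that $x^m=x$ on the residue field at $\fl$ of the coefficients of $e$. Then $U^{m-1}$ is a power of $U_\ell$, and
$$
C_e^{(m,1)}=U^{-m}B_eU^m=U^{-1}B_eU=TM_eT^{-1}.
$$
So $C_e^{(m,1)}1=Te$. Each eigenvalue $\xi$ of $\rho$ satisfies $\xi\equiv\xi^m\pmod\fl$. Hence \eqref{erho} gives
$$
C_X^{(m,1)}1\equiv T(X^m)\pmod\fl
$$
for simple $X$. Both sides are linear modulo $\fl$, so this holds for all $\fl$-integral $X$ over the field of coefficients of $e$. If $e$ is not integral, some multiple $X=ce$ with $c\equiv0\pmod\fl$ is integral and non-zero modulo $\fl$. Then $TX\equiv c^{m-1}TX\equiv0$, which is absurd.
\end{proof}

For idempotents $e,f\in\CG$, define
\begin{equation}\label{emu}
\mu(f,e)=\Tr(M_fT_2^{-1}M_eT_2)=\Tr(B_fU_2^{-1}B_eU_2)=\Tr(B_fC_e^{(m,1)}),
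\end{equation}
where $m>0$ and $U^m=U_2$. The second equality comes from conjugation by $\Sigma$. Note that $B_f$ is the coordinate projection onto a set of simple modules.

\begin{corollary}\label{c2}
The element $\Theta_2$ and the numbers $\mu(f,e)$ are integral at all odd primes. If $e$ and $f$ lie in the span of the projective characters, then $\mu(f,e)\ge0$.
\end{corollary}
\begin{proof}
The spectral idempotents of $\Theta_2$ are integral at odd primes by Lemma \ref{cong} and Proposition \ref{block}. This gives the first assertion.

For the second we may take $e$ and $f$ primitive. By Theorem \ref{fact}(3), $M_f$ has rank one, and hence so has $B_f$. So $B_f$ projects onto a simple module $V$ which is alone in its block. Thus $P(V)$ is also its injective hull, and $P(V)=cV$ in $\CG$ with $c>0$. Define $V'$ and $c'$ likewise for $e$. For a module $Y$, the isomorphism $\Hom_A(P(V),Y\otimes P(V'))\cong\Hom_A(Y^*\otimes P(V),P(V'))$ gives $c'[YV':V]=c[Y^*V:V']$. Since $\overline\Theta_2^{\,*}=\Theta_2^{-1}$,
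$$
\mu(f,e)=[\Theta_2^{-1}V':V]\,[\Theta_2V:V']=\frac c{c'}\,\big|[\Theta_2V:V']\big|^2\ge0.\qedhere
$$
\end{proof}

\begin{lemma}\label{res}
Suppose that $A$ is the double of a Hopf algebra $H$, with pivot $K=\beta b$, where $\beta\in G(H^*)$ and $b\in G(H)$. Then the restrictions of $\Theta$ to $H$ and to $H^*$ are $\beta(b)^{-1}$ times the counit.
\end{lemma}
\begin{proof}
Put $\pi_1(fh)=\beta^{-1}(h)f$ and $\pi_2(fh)=f(b^{-1})h$ for $f\in H^*$, $h\in H$. Both maps are multiplicative on the center of $A$. Both send $\theta=\sum\beta h^iS^2(h_i)b$, and hence its semisimple part $\Phi(\Theta)$, to the scalar $\beta(b)^{-1}$. From $\Phi(Y)=\sum h^jh_i\,Y(Kh_jh^i)$ we get
$$
\pi_1\Phi(Y)=\sum Y(bh_j)h^j,\qquad \pi_2\Phi(Y)=\sum Y(\beta h^i)h_i.
$$
Hence $Y=\Theta-\beta(b)^{-1}$ vanishes on $H$ and on $H^*$.
\end{proof}

\section{Hopf algebras of dimension $2n$}\label{s4}
In this section we prove the main theorem. Let $\dim H=d=2n$ with $n$ odd, and $D=D(H)$. We do not know in advance that $D$ is ribbon, so we first enlarge it.

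By Propositions \ref{rad} and \ref{p1}, the automorphism $\sigma=S^{2n}$ satisfies $\sigma^2=\id$ and fixes $\Lambda$. Let $\hat H=H\rtimes\langle s\rangle$, where $s$ is a group-like element of order 2 acting by $\sigma$, and put $\hat D=D(\hat H)$. The distinguished group-like elements of $\hat H$ and $\hat H^*$ are $g$ and the extension of $\alpha$ with $\alpha(s)=1$. So $(uS(u)^{-1})^n=1$ in $\hat D$. Since $s$ implements $S^{2n}$ on $\hat D$, the element
$$
K=(uS(u)^{-1})^{(n+1)/2}\,s
$$
makes $\hat D$ ribbon. We apply Section \ref{s3} to $A=\hat D$, and write $\CG=\CG(\hat D)$. The component $\beta$ of $K$ in $G(\hat H^*)$ has odd order. By Lemma \ref{res}, $\Theta_2$ restricts to the counit on $\hat H$ and on $\hat H^*$.

Let $\chi\in G(\hat H^*)$ be trivial on $H$, with $\chi(s)=-1$. It is central in $\hat D$, and
$$
\tilde D=\hat D/(\chi-1)=D\rtimes\langle s\rangle
$$
has the same $R$-matrix as $D$. Thus $\CG=\CG^+\oplus\CG^-$ according to the value of $\chi$, and $\CG^+=\CG(\tilde D)$. Let $J$ be the one-dimensional $\tilde D$-module which is trivial on $D$ and on which $s=-1$. Its double braiding with any module is the action of $\chi$, and $\theta_J=-1$, $\Phi(J)=-\chi$. Hence
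\begin{equation}\label{eJ}
B_J=\mp1\quad\mbox{and}\quad T_2M_J=\mp M_JT_2\qquad\mbox{on }\CG^\pm.
\end{equation}
The element $su^{-n}$ is central in $\tilde D$, and its square has a square root in the center of $D$. So $\tilde D\cong D\times D$ as algebras. Therefore $G_0(\tilde D)$ is free over $\BZ[J]$, and $G_0(D)=G_0(\tilde D)/(J-1)$.

Let $s$ act on the regular $H$-module by $\sigma$. The induced module $\hat D\otimes_{\hat H}H$ is the sum of two copies of $H^*\otimes H$, on which $\chi=1$ and $\chi=-1$ respectively. The first is $D$, with $s$ acting by $S^{2n}$; we call the second $D'$. The formula for $u^{-1}$ shows that the actions of $\theta$ on the two copies differ by the factor $\id\otimes\sigma$, which has determinant 1. Also $K^n=s$ has determinant 1 on $D$. By Corollary \ref{c1},
\begin{equation}\label{edet}
\det(\theta|_D)=\det(\theta|_{D'})\quad\mbox{has even order.}
\end{equation}

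By Proposition \ref{block}, an idempotent of $\CG$ which is integral at one prime above 2 is integral at all of them. Let $e$ be the smallest such idempotent with $\dim e=1$. By uniqueness, $e$ is rational. It is also fixed by the ring automorphism $-B_J$, which is the identity modulo 2. So $e\in\CG^+$. Put
$$
\tilde\Gamma=eG_0(\tilde D)\otimes\BZ_{(2)},\qquad \Gamma=\tilde\Gamma/(J-1)=eG_0(D)\otimes\BZ_{(2)}.
$$
These rings and $eG_0(\hat D)\otimes\BZ_{(2)}$ are local, and their maximal ideals consist of the elements of even dimension. Let $\fm$ be the maximal ideal of $\Gamma$.

The odd-dimensional projective $D$-module of Corollary \ref{c1} extends to a projective module over $\tilde D$ and over $\hat D$. Its class is a unit in these local rings. So Lemma \ref{codeg}(1) applies to $\Gamma$ and $\tilde\Gamma$, and $e\CG$ is semisimple by Theorem \ref{fact}(3). Finally, $T_2$ commutes with multiplication by $e$, and so $T_2e=e$. Since $\theta_{V^*}=\theta_V$, the action of $T_2$ on $K_0$ is adjoint to its action on $G_0$. Hence $T_2$ is self-adjoint for the form $\tau(XY)$ on $\tilde\Gamma\otimes\BC$.

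\begin{lemma}\label{l1}
The elements $e$, $eL_1$, $eL_2$, $D$ form a basis of $\Gamma$, and $Y^2\in2\Gamma$ for all $Y\in\fm$.
\end{lemma}
\begin{proof}
By \eqref{enu}, $\nu$ vanishes on products of three elements of even dimension. So $\nu$, like every derivation, factors through $\Gamma/2\Gamma$. This is a local Frobenius algebra. The class $D$ lies in its socle and $\nu(D)=1$, so the form $\nu(YY')$ is non-degenerate. By \eqref{enu} and Proposition \ref{p2}, this form has rank at most 4.

Evaluate the functionals $\dim$, $\delta(\cdot,H^*)$, $\delta(H,\cdot)$, $\nu$ on $e$, $eL_2$, $eL_1$, $D$. By \eqref{eL} and $D=L_1L_2$, we obtain a unitriangular matrix over $\BF_2$. So these elements form a basis. For $Y\in\fm$, equation \eqref{enu} gives $\nu(Y^2)=0$, and also $\nu(Y^2\fm)=0$. Hence $Y^2\in2\Gamma$.
\end{proof}

\begin{lemma}\label{l2}
We have $T_2^2=1$ on $\CG^+$. The summand $D_-$ of the $\tilde D$-module $D$ on whose composition factors $T_2=-1$ has odd dimension.
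\end{lemma}
\begin{proof}
Since $\theta^2\in D$, the operator $T_2^2$ decomposes $\Gamma$ into an orthogonal sum of eigenlattices. In $D$ we have $\theta^{2n}=u^{-2n}=S(u)^{-2n}$. This central element acts trivially on $L_1$ and $L_2$, because $u$ fixes the generator of $L_1$ and $S(u)$ fixes that of $L_2$. So $T_2^2$ fixes $e$, $eL_1$ and $eL_2$.

Suppose that it has an eigenvalue $\zeta\ne1$ on $\Gamma$. The eigenlattice has a single generator $Y$, and $\tau(Y^2)$ is odd. By Lemma \ref{l1}, $\dim Y$ is odd. So some simple module $V$ of odd dimension has eigenvalue $\zeta$, and $\det(\theta^2|_V)$ has even order. This contradicts Corollary \ref{c1}.

Hence $T_2^2$ fixes the class of $D$, in which every simple module occurs. The second assertion now follows from \eqref{edet}.
\end{proof}

We identify $\Gamma\otimes\BC$ with the factor $(1+J)\tilde\Gamma\otimes\BC$ of $\tilde\Gamma\otimes\BC$.

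\begin{lemma}\label{l3}
The four points of $\Gamma$ are rational. They can be numbered $\phi_0=\dim,\phi_1,\phi_2,\phi_3$, with idempotents $e_0,\dots,e_3$, so that:
\begin{enumerate}
\item $\phi_1(L_1)\neq0$ and $\phi_2(L_2)\ne0$;
\item $e_3=eZ$ for some $Z\in\CG^+$ which is integral at all odd primes;
\item $d^2e_i\in D+2\fm$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $L_1L_2=D=d^2e_0$. By Lemma \ref{l1} there are points $\phi_1,\phi_2\ne\phi_0$ satisfying (1), and then $\phi_1(L_2)=\phi_2(L_1)=0$. Let $\phi_3$ be the remaining point.

Put $\Xi=\Theta_2(1+J)/2$. By \eqref{eJ}, $M_J$ commutes with $T_2$ where $B_J=1$. Conjugating by $\Sigma$, we see that $B_J$ commutes with $U_2$ where $M_J=1$. Hence $\Xi\in\CG^+$. As $\Xi$ restricts to 1 on $H$ and on $H^*$, we have $\Xi L_1=L_1$ and $\Xi L_2=L_2$ in $\CG(D)$. So $\phi_i(\Xi)=1$ unless $\phi_i(L_1)=\phi_i(L_2)=0$.

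Suppose that $\phi_3(\Xi)=1$ as well. Then $U_2$ is the identity on the $T_2$-stable space $e(1+J)\CG^-$. By the braid relation of Lemma \ref{cong}, so is $T_2$. This space contains the class of $(1-\chi)\hat D$, on which every $\tilde D$-module acts by its dimension. So $T_2=1$ on all of $\CG^-$, contrary to \eqref{edet}.

Thus $\zeta=\phi_3(\Xi)$ is a non-trivial root of unity of 2-power order. By Corollary \ref{c2},
$$
Z=\frac{(\Theta_2-1)(1+J)}{2(\zeta-1)}
$$
satisfies (2). Also $\phi_3(L_1)=\phi_3(L_2)=0$. The four points are distinguished by their vanishing on $L_1$ and $L_2$, so they are rational.

Put $r=\phi_1(L_1)$. Evaluating at the four points gives
$$
(eL_1)^2=r\,eL_1+(1-r/d)D,\qquad d^2e_1=(d/r)(d\,eL_1-D).
$$
By Lemma \ref{l1}, $r/d$ is a unit of $\BZ_{(2)}$, and (3) follows for $i=1$. The case $i=2$ is the same, and the case $i=3$ follows from $\sum e_i=e$.
\end{proof}

The ring $\tilde\Gamma$ has four more points $\psi_0,\dots,\psi_3$, with $\psi_j(J)=-1$. One of them is $\psi_0(V)=\Tr(s|_V)$. Let $f_j$ be their idempotents. By \eqref{eJ} and Lemma \ref{l2},
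$$
T_2e_i=\sum_jt_{ji}f_j,\qquad T_2f_j=\sum_it'_{ij}e_i
$$
for mutually inverse matrices $t$ and $t'$.

\begin{lemma}\label{l4}
Each $2t_{ji}$ is a unit at the primes above 2, and $t_{ji}t'_{ij}=1/4$.
\end{lemma}
\begin{proof}
By Lemma \ref{l3}(3), $d^2e_i=\frac12(1+J)(eD+2Y)$ for some $Y\in\tilde\Gamma$ of even dimension. Therefore
$$
d^2t_{ji}=\psi_j(D)-2\psi_j(D_-)+2\psi_j(T_2Y).
$$
Modulo any prime above 2 we have $\psi_j\equiv\dim$. So $\psi_j(D_-)$ is a unit there and $\psi_j(T_2Y)$ is not. If $V^\pm$ are the eigenspaces of $s$ on a $\tilde D$-module $V$, then $VD=(\dim V^++J\dim V^-)D$. So $\psi_j(D)=0$ for $j\ne0$, while $\psi_0(D)=\Tr(\sigma)^2\in4\BZ$. This proves the first assertion.

By \eqref{eJ}, the space $\CG^-$ contributes nothing to the first trace in \eqref{emu}, and so $\mu(f_j,e_i)=t_{ji}t'_{ij}$. This number is non-zero, since self-adjointness of $T_2$ gives
\begin{equation}\label{esym}
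t_{ji}/c_{\psi_j}=t'_{ij}/c_{\phi_i},
\end{equation}
where codegrees are taken for $\tilde D$. By Corollary \ref{c2}, it is positive and integral at odd primes.

To study it at 2, we use the last expression in \eqref{emu}. Since $8e_i$ is integral at 2, so is the matrix $8C_{e_i}^{(m,1)}$, by \eqref{erho}. This matrix commutes with $M_J$, because $J$ has trivial double braiding with $\tilde D$-modules. The simple modules selected by $B_{f_j}$ lie in $\CG^+$ and fall into pairs $V\neq JV$. The two members of a pair contribute equally to the trace. So $4\mu(f_j,e_i)$ is an algebraic integer.

For fixed $i$, these four positive numbers have sum 4, and they are permuted by Galois conjugation. Their product is thus a positive integer. By the inequality of arithmetic and geometric means, they all equal 1.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra of dimension $2n$, with $n$ odd, over an algebraically closed field of characteristic 0. Then $H$ or $H^*$ has a central group-like element of order 2.
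\end{theorem}
\begin{proof}
Choose square roots $\gamma_i$ of $c_{\phi_i}/c_{\psi_0}$ and $\gamma'_j$ of $c_{\psi_j}/c_{\psi_0}$. By Lemma \ref{l4} and \eqref{esym}, there are signs $\varepsilon_{ji}$ with
$$
2t_{ji}=\varepsilon_{ji}\gamma'_j/\gamma_i,\qquad 2t'_{ij}=\varepsilon_{ji}\gamma_i/\gamma'_j.
$$
The columns of $(\varepsilon_{ji})$ are orthogonal, since $t't=1$. The $t_{0i}$ are rational, and hence so are the $\gamma_i$. The equation $T_2e=e$ says that
$$
\sum_it_{ji}=1,\qquad\sum_jt'_{ij}=1.
$$
The first of these shows that the $\gamma'_j$ are rational. Put $a_j=2t_{j3}=2\psi_j(T_2Z)$. By Lemmas \ref{l3}(2) and \ref{l4}, the $a_j$ are odd integers. The second equation becomes
\begin{equation}\label{efin}
\sum_{j=0}^3\frac{\varepsilon_{ji}\varepsilon_{j3}}{a_j}=\frac{2\gamma_3}{\gamma_i}\qquad(i=0,\dots,3).
\end{equation}

For $i=3$ this reads $\sum1/a_j=2$. Some $a_j$ equals 1, as otherwise the sum is at most $4/3$. Then either a second one equals 1, or the other three all equal 3. So, up to order, $(a_j)$ is
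$$
(1,1,r,-r)\quad\mbox{or}\quad(1,3,3,3)
$$
with $r$ a positive odd integer. For $i=0,1,2$, the signs in \eqref{efin} give the three ways of splitting four indices into two pairs. Hence the three numbers $|\gamma_i/\gamma_3|$ are $1,r,r$ in the first case and $3,3,3$ in the second. In both cases their maximum is attained at least twice.

By Lemma \ref{codeg}(2), the maximum is attained at $i=0$. So $c_{\phi_i}=c_{\phi_0}$ for $i=1$ or $i=2$. The same holds for the codegrees in $D$, which are half of those in $\tilde D$. By Lemma \ref{codeg}(2) again, $\phi_i(V)=\Tr(\eta a|_V)$ for a central element $\eta a$ of $D$, where $\eta\in G(H^*)$ and $a\in G(H)$. It has order 2, because $\phi_i$ is rational and differs from $\dim$.

This element acts on $L_1=H^*$ as right multiplication by $\eta$, which has trace 0 unless $\eta=\epsilon$. So if $i=1$, Lemma \ref{l3}(1) shows that $a$ is a central group-like element of order 2 in $H$. If $i=2$, the same argument with $L_2$ shows that $\eta$ is one in $H^*$.
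\end{proof}

\begin{corollary}
Let $n>1$ be odd. No Hopf algebra of dimension $2n$ is simple. If all Hopf algebras of dimension $n$ are semisimple, then so are all those of dimension $2n$.
\end{corollary}
\begin{proof}
Simplicity and semisimplicity are self-dual properties \cite{LR}, so we may assume that $H$ has a central group-like element $a$ of order 2. Then $k[a]$ is a proper normal Hopf subalgebra. The quotient $H'=H/(a-1)$ has dimension $n$ and is a direct factor of the algebra $H$. If $H'$ is semisimple, then the trivial $H$-module is projective, and so $H$ is semisimple.
\end{proof}

\begin{corollary}
Let $H$ be a semisimple Hopf algebra of dimension $2p^aq^b$, where $p$ and $q$ are odd primes. Then the category of $H$-modules is solvable, and the dimension of every simple $H$-module divides $\dim H$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, the category of modules over $H$ or over $H^*$ is a $\BZ_2$-extension of a fusion category of dimension $p^aq^b$. By \cite{ENO}, fusion categories of dimension $p^aq^b$ are solvable, solvability is preserved by $\BZ_2$-extensions and by Morita equivalence, and it implies the stated divisibility.
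\end{proof}

\begin{thebibliography}{KSZ}
\bibitem[And]{And} N. Andruskiewitsch, \emph{About finite dimensional Hopf algebras}, Contemp. Math. \textbf{294} (2002), 1--57.
\bibitem[BG]{BG} M. Beattie and G. A. Garc\'{\i}a, \emph{Classifying Hopf algebras of a given dimension}, Contemp. Math. \textbf{585} (2013), 125--152.
\bibitem[CM]{CM} A. Connes and H. Moscovici, \emph{Cyclic cohomology and Hopf algebras}, Lett. Math. Phys. \textbf{48} (1999), 97--108.
\bibitem[CW]{CW} M. Cohen and S. Westreich, \emph{Characters and a Verlinde-type formula for symmetric Hopf algebras}, J. Algebra \textbf{320} (2008), 4300--4316.
\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{On almost cocommutative Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 321--342.
\bibitem[EG]{EG} P. Etingof and S. Gelaki, \emph{On the exponent of finite-dimensional Hopf algebras}, Math. Res. Lett. \textbf{6} (1999), 131--140.
\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011), 176--205.
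\bibitem[Et]{Et} P. Etingof, \emph{On Vafa's theorem for tensor categories}, Math. Res. Lett. \textbf{9} (2002), 651--657.
\bibitem[Fu]{Fu} D. Fukuda, \emph{Hopf algebras of dimension 30}, J. Algebra Appl. \textbf{9} (2010), 11--15.
\bibitem[GN]{GN} C. Galindo and S. Natale, \emph{Simple Hopf algebras and deformations of finite groups}, Math. Res. Lett. \textbf{14} (2007), 943--954.
\bibitem[GR]{GR} A. M. Gainutdinov and I. Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. \textbf{156} (2020), 770--821.
\bibitem[He]{He} M. Hennings, \emph{Invariants of links and 3-manifolds obtained from Hopf algebras}, J. London Math. Soc. \textbf{54} (1996), 594--624.
\bibitem[HN]{HN} M. Hilgemann and S.-H. Ng, \emph{Hopf algebras of dimension $2p^2$}, J. London Math. Soc. \textbf{80} (2009), 295--310.
\bibitem[KR]{KR} L. H. Kauffman and D. E. Radford, \emph{A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra}, J. Algebra \textbf{159} (1993), 98--114.
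\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006).
\bibitem[LM]{LM} V. Lyubashenko and S. Majid, \emph{Braided groups and quantum Fourier transform}, J. Algebra \textbf{166} (1994), 506--528.
\bibitem[LR]{LR} R. G. Larson and D. E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple}, J. Algebra \textbf{117} (1988), 267--289.
\bibitem[Ma]{Ma} A. Masuoka, \emph{Semisimple Hopf algebras of dimension $2p$}, Comm. Algebra \textbf{23} (1995), 1931--1940.
\bibitem[Na]{Na} S. Natale, \emph{Semisolvability of semisimple Hopf algebras of low dimension}, Mem. Amer. Math. Soc. \textbf{186} (2007).
\bibitem[Ng02]{Ng02} S.-H. Ng, \emph{Non-semisimple Hopf algebras of dimension $p^2$}, J. Algebra \textbf{255} (2002), 182--197.
\bibitem[Ng05]{Ng05} S.-H. Ng, \emph{Hopf algebras of dimension $2p$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2237--2242.
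\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. \textbf{300} (2010), 1--46.
\bibitem[NW]{NW} S.-H. Ng and X. Wang, \emph{On stable twist 2-groups of quasi-Hopf algebras}, arXiv:2610.40228.
\bibitem[NZ]{NZ} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.
\bibitem[Os]{Os} M. Osima, \emph{Notes on blocks of group characters}, Math. J. Okayama Univ. \textbf{4} (1955), 175--188.
\bibitem[Ra76]{Ra76} D. E. Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976), 333--355.
\bibitem[Ra94]{Ra94} D. E. Radford, \emph{The trace function and Hopf algebras}, J. Algebra \textbf{163} (1994), 583--622.
\bibitem[SZ]{SZ} Y. Sommerh\"auser and Y. Zhu, \emph{Hopf algebras and congruence subgroups}, Mem. Amer. Math. Soc. \textbf{219} (2012).
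\bibitem[Zhu]{Zhu} Y. Zhu, \emph{Hopf algebras of prime dimension}, Internat. Math. Res. Notices (1994), 53--59.
\bibitem[ZLY]{ZLY} X. Zhen, G. Liu and J. Yu, \emph{Hopf algebras of dimension $pq$ are trivial}, arXiv:2611.39864.
\end{thebibliography}
\end{document}
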